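\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newtheorem{Mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exl}[dfn]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}

\title[An infinitesimally flexible cone-manifold]{An infinitesimally flexible hyperbolic cone-manifold with cone angle $3\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hodgson and Kerckhoff, a closed hyperbolic cone 3--manifold without vertices is infinitesimally rigid when its cone angles are at most $2\pi$. Izmestiev used non-convex hyperideal polyhedra to show that rigidity can fail when all cone angles exceed $2\pi$.

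We give a short proof of Izmestiev's theorem by means of a different example: the six-fold cyclic branched cover of the figure-eight knot orbifold with cone angle $\frac{\pi}{2}$. Its singular locus is a single closed geodesic with cone angle $3\pi$. The deformation is found by differentiating one trace identity for $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Cone-manifolds without vertices}
\label{subsec:Cone}
All cone-manifolds in this paper are 3--dimensional, compact, and without boundary. A \emph{hyperbolic cone-manifold without vertices} is a manifold $N$ together with a link $\Sigma\subset N$, the singular locus, and a metric $g$ of curvature $-1$ on $N\setminus\Sigma$ that has the form
\begin{equation}
\label{eqn:Tube}
dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2
\end{equation}
in cylindrical coordinates around each component of $\Sigma$. The period of $\theta$ is the \emph{cone angle} at this component. A thin tube around the component is described by three numbers: the cone angle, the length of the core, and the twist with which the tube closes up.

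One calls $N$ \emph{infinitesimally flexible} if its hyperbolic structure has a non-trivial first order deformation that leaves the cone angles unchanged, and \emph{infinitesimally rigid} otherwise. Details are given in Definition~\ref{dfn:Flex}.

\subsection{Rigidity theorems and flexible examples}
\label{subsec:History}
Hodgson and Kerckhoff \cite{HK98} extended the Calabi--Weil infinitesimal rigidity theorem to cone-manifolds without vertices whose cone angles are at most $2\pi$. Later they showed that the bound on the angles can be traded for a sufficiently wide embedded tube around $\Sigma$, see \cite{HK08}. For cone angles below $2\pi$, Mazzeo and Montcouquiol \cite{MM11} and Weiss \cite{Wei13} proved rigidity also when $\Sigma$ is a graph.

An infinitesimally flexible example was found by Casson \cite{Cas98}. It has vertices, and some of its cone angles exceed $2\pi$. This left open whether rigidity holds in the absence of vertices, or when all angles exceed $2\pi$. The main theorem of \cite{Izm11} answers both questions.

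\begin{Mainthm}[Izmestiev]
\label{thm:Izm}
Some compact hyperbolic cone-manifold without vertices, all of whose cone angles exceed $2\pi$, is infinitesimally flexible.
\end{Mainthm}

The only earlier proof known to us is the one in \cite{Izm11}. It starts from an infinitesimal flex of Sch\"onhardt's octahedron and carries it over to a truncated hyperideal polyhedron by a de Sitter version of the infinitesimal Pogorelov map. This polyhedron is doubled twice. Finally, an estimate of the dihedral angles and a suitably chosen seven-fold branched cover bring all cone angles above $2\pi$.

\subsection{Results of this paper}
Let $\cO$ be the hyperbolic orbifold whose underlying space is $\Sph^3$ and whose singular locus is the figure-eight knot, with cone angle $\frac{\pi}{2}$. Theorem~\ref{thm:Izm} is contained in the following statement.

\begin{Mainthm}
\label{thm:Main}
Let $n$ be a positive multiple of $6$, and let $N_n$ be the $n$-fold cyclic cover of $\cO$ branched along the knot. Then $N_n$ is a compact orientable hyperbolic cone-manifold whose singular locus is one closed geodesic with cone angle $\frac{n\pi}{2}\ge3\pi$. It has a non-trivial infinitesimal deformation that vanishes near the singular locus. In particular, $N_n$ is infinitesimally flexible.
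\end{Mainthm}

The idea is as follows. The knot complement fibers over the circle, and the monodromy acts linearly on the first order deformations of the holonomy of the fiber. The identity
\begin{equation}
\label{eqn:Trace}
\tr(BAB)+\tr A=\tr(AB)\tr B,\qquad A,B\in\SL_2(\C),
\end{equation}
shows that a primitive sixth root of unity is an eigenvalue of this action. An eigenvector returns to itself after six turns around the knot, and so defines a deformation of the six-fold cover.

We quote two classical facts about the figure-eight knot, namely the presentation of its group and the existence of $\cO$. Neither provides any flexibility: the orbifold $\cO$ is rigid by \cite{HK98}. The rest of the proof uses the Cayley--Hamilton theorem and a partition of unity. The other theorems of \cite{Izm11}, on particular polyhedral examples and on global rigidity, are not reproved here. Note, however, that the singular locus of $N_n$ is connected, whereas the examples without vertices in the 2009 version of \cite{Izm11} have at least three singular components.

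\subsection{Acknowledgement of sources}
The use of branched covers to enlarge cone angles comes from \cite{Izm11}, where it is credited to Schlenker. There the deformation is pulled back from the base; here it appears only in the cover. The description of deformations by cocycles goes back to Weil \cite{Wei64}, and Lemma~\ref{lem:Cocycle} is standard, compare \cite{HK98}. Lemma~\ref{lem:Traces} is a special case of the known equations of the character variety of the knot, see \cite[Section~3]{HMP16}. We prove both lemmas in full.

The action of a monodromy on the characters of the fiber was studied by Kapovich \cite{Kap98} and Brown \cite{Bro98}, among others. Its eigenvalues at a fixed point are recorded by the adjoint twisted Alexander polynomial, which is known for the figure-eight knot \cite{DY09,Tra13}, so the eigenvalue in Lemma~\ref{lem:Eigen} is implicit in those computations. Topologically, the $N_n$ are Fibonacci manifolds. Scannell \cite{Sca00} found infinitesimal deformations in $\mathrm{SO}(4,1)$ of their non-singular hyperbolic structures. We have not seen the flexibility of the cone-manifolds $N_n$ observed before.

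\section{Infinitesimal deformations and cocycles}
\subsection{Deformations of the metric}
Let $N$ be a connected orientable hyperbolic cone-manifold without vertices, and put $X=N\setminus\Sigma$. We write $\cL$ for the Lie derivative.

\begin{dfn}
\label{dfn:Flex}
An \emph{infinitesimal deformation} of $N$ is a smooth symmetric $2$-tensor $h$ on $X$ such that
\begin{enumerate}
\item every point of $X$ has a neighborhood on which $h=\cL_vg$ for some vector field $v$;
\item near $\Sigma$, the tensor $h$ is the derivative of a family of tube metrics \eqref{eqn:Tube}, in which the cone angles, lengths, and twists may vary.
\end{enumerate}
It is \emph{trivial} if $h=\cL_wg$ for a vector field $w$ defined on all of $X$.

We say that $N$ is \emph{infinitesimally flexible} if some non-trivial infinitesimal deformation has zero variation of all cone angles.
\end{dfn}

The first condition says that $g+th$ is hyperbolic to first order in $t$. If $h$ vanishes near $\Sigma$, then the second condition holds, and the cone angles, lengths, and twists all have zero variation.

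\subsection{From a cocycle to a deformation}
Let $\Gamma=\pi_1(X)$, and let $\rho\colon\Gamma\to\PSL_2(\C)$ be the holonomy. For a vector field $v$ on the universal cover $\widetilde X$, denote by $\gamma\cdot v$ its image under the deck transformation $\gamma\in\Gamma$. The developing map identifies the space of Killing fields on $\widetilde X$ with $\fg=\mathfrak{sl}_2(\C)$, in such a way that
\[
\gamma\cdot\xi=\rho(\gamma)\,\xi\,\rho(\gamma)^{-1}\qquad\text{for }\xi\in\fg.
\]
A \emph{cocycle} is a map $u\colon\Gamma\to\fg$ satisfying
\[
u(\gamma\delta)=u(\gamma)+\gamma\cdot u(\delta).
\]
It is a \emph{coboundary} if there is $\xi\in\fg$ with $u(\gamma)=\xi-\gamma\cdot\xi$ for all $\gamma$. The same terms apply to any group acting linearly on $\fg$.

Assume that $\Sigma$ is connected. Let $U_0\subset X$ be an open tube around $\Sigma$ with its core removed, and let $P\subset\Gamma$ be the \emph{peripheral subgroup}, that is, the image of $\pi_1(U_0)$.

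\begin{lem}
\label{lem:Cocycle}
Suppose that a cocycle $u\colon\Gamma\to\fg$ vanishes on $P$ and is not a coboundary. Then $N$ has a non-trivial infinitesimal deformation that vanishes near $\Sigma$.
\end{lem}
\begin{proof}
Cover the compact set $X\setminus U_0$ by small open balls $U_1,\dots,U_k$ whose closures miss $\Sigma$. For each $j\ge0$ pick a component $\widetilde U_j$ of the preimage of $U_j$ in $\widetilde X$. Its stabilizer is trivial for $j>0$, and we may take it to be $P$ for $j=0$. Since $u$ vanishes on these stabilizers, the rule
\[
v_j=u(\gamma)\quad\text{on }\gamma\widetilde U_j
\]
gives a well-defined vector field on the preimage of $U_j$. On $\gamma\delta\widetilde U_j$ we have $v_j-\gamma\cdot v_j=u(\gamma\delta)-\gamma\cdot u(\delta)=u(\gamma)$. Lift to $\widetilde X$ a partition of unity $\{\chi_j\}$ subordinate to $\{U_j\}$, and put $v=\sum_j\chi_jv_j$. Then
\begin{equation}
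\label{eqn:Auto}
v-\gamma\cdot v=u(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
As $u(\gamma)$ is a Killing field, $\cL_vg$ is $\Gamma$-invariant and descends to a tensor $h$ on $X$. Near $\Sigma$ the field $v=v_0$ is locally Killing, so $h=0$ there.

Suppose that $h=\cL_wg$ on $X$, and let $\widetilde w$ be the lift of $w$. Then $\xi=v-\widetilde w$ is a Killing field, and \eqref{eqn:Auto} gives $u(\gamma)=\xi-\gamma\cdot\xi$, contrary to the assumption.
\end{proof}

\section{Infinitesimally flexible covers of the figure-eight orbifold}
\subsection{The orbifold and its cyclic covers}
The complement of the figure-eight knot $K\subset\Sph^3$ is a punctured torus bundle over the circle. Its fundamental group has the presentation
\begin{equation}
\label{eqn:Group}
G=\langle a,b,m\mid mam^{-1}=ab,\ mbm^{-1}=bab\rangle=F\rtimes\langle m\rangle,
\end{equation}
where $m$ is a meridian, and the group $F=[G,G]$ of the fiber is free on $a$ and~$b$; see \cite[Section~1]{HMP16}. The peripheral subgroup is generated by $m$ and a longitude $\ell$, which lies in $F$ and commutes with $m$.

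\begin{thm}[\cite{HKM98,HLM95}]
\label{thm:Orb}
There is a discrete cocompact subgroup $\Lambda\subset\PSL_2(\C)$ such that $\cO=\Hyp^3/\Lambda$ is the sphere $\Sph^3$ with singular locus $K$ and cone angle $\frac{\pi}{2}$.
\end{thm}

This example goes back to Thurston; the cited papers construct it from explicit polyhedra. Its holonomy maps $G$ onto $\Lambda$ and sends $m$ to a rotation by $\frac{\pi}{2}$.

\begin{exl}
\label{exl:Cover}
Let $N_n\to\Sph^3$ be the cover branched along $K$ that corresponds to the homomorphism $G\to\Z_n$ with $F\mapsto0$ and $m\mapsto1$. Give it the metric pulled back from $\cO$. Since the image of $m$ generates $\Z_n$, the preimage $\Sigma$ of $K$ is a single circle, with cone angle $\frac{n\pi}{2}$. The fundamental group of $N_n\setminus\Sigma$ and its peripheral subgroup are
\[
\Gamma=F\rtimes\langle m^n\rangle,\qquad P=\langle\ell,m^n\rangle,
\]
and the holonomy of $N_n$ is the restriction of that of $\cO$.
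\end{exl}

\subsection{Traces of the holonomy}
Represent the holonomies of $a,b,m$ by matrices $A,B,M\in\SL_2(\C)$. They satisfy the relations \eqref{eqn:Group} up to sign. Choose the sign of $B$ so that the first relation holds exactly. The sign of $A$ does not affect the first relation and can be used to correct the second. We obtain a homomorphism $\rho\colon G\to\SL_2(\C)$, with
\begin{equation}
\label{eqn:Rel}
MAM^{-1}=AB,\qquad MBM^{-1}=BAB.
\end{equation}
After a conjugation, $M=\pm\operatorname{diag}(e^{i\pi/4},e^{-i\pi/4})$. In particular, $M^4=-I$.

\begin{lem}
\label{lem:Traces}
There is a primitive sixth root of unity $\zeta$ such that
\[
\tr A=\tr(AB)=\zeta,\qquad\tr B=\zeta^{-1}.
\]
\end{lem}
\begin{proof}
Put $x=\tr A$ and $y=\tr B$. By \eqref{eqn:Rel}, also $\tr(AB)=x$. The Cayley--Hamilton identity $C+C^{-1}=(\tr C)I$, applied to $C=AB$ and to $C=B$, gives
\[
BAB+A^{-1}=\tr(AB)\,B,\qquad AB+AB^{-1}=(\tr B)\,A.
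\]
This holds for any two matrices in $\SL_2(\C)$, and the trace of the first equation is \eqref{eqn:Trace}. In our case \eqref{eqn:Rel} implies $M(AB^{-1})M^{-1}=B^{-1}$, and the two equations become
\[
MBM^{-1}+A^{-1}=xB,\qquad MAM^{-1}+M^{-1}B^{-1}M=yA.
\]
Fix one of the two off-diagonal positions, and let $\alpha$ and $\beta$ be the entries of $A$ and $B$ in it. Inverting a matrix changes the sign of this entry. The map $C\mapsto MCM^{-1}$ multiplies it by $\omega$, where $\omega=i$ for the upper position and $\omega=-i$ for the lower one. Since $\omega^{-1}=-\omega$, we get
\[
\omega\beta-\alpha=x\beta,\qquad\omega\alpha+\omega\beta=y\alpha.
\]
If $\alpha=\beta=0$, then $A,B,M$ are simultaneously triangular, so $\Lambda$ fixes a point at infinity. This is impossible for a discrete cocompact group. Hence the determinant of the linear system vanishes:
\[
xy-1=\omega(x+y-1).
\]
This is true for both $\omega=i$ and $\omega=-i$, so $xy=x+y=1$. Thus $x$ and $y$ are the two roots $e^{\pm i\pi/3}$ of $t^2-t+1$.
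\end{proof}

\subsection{An eigenvector of the monodromy}

\begin{lem}
\label{lem:Eigen}
There is a non-zero cocycle $u\colon F\to\fg$ such that
\begin{equation}
\label{eqn:Eigen}
u(m^j\gamma m^{-j})=\zeta^j\,m^j\cdot u(\gamma)\qquad\text{for all }\gamma\in F,\ j\in\Z.
\end{equation}
\end{lem}
\begin{proof}
Let $Z$ be the complex vector space of cocycles on $F$. As $F$ is free, $u\mapsto(u(a),u(b))$ is an isomorphism $Z\to\fg^2$. The monodromy acts on $Z$ by the invertible linear map
\[
(Tu)(\gamma)=m^{-1}\cdot u(m\gamma m^{-1}).
\]
Equation \eqref{eqn:Eigen} reads $T^ju=\zeta^ju$, so we have to show that $\zeta$ is an eigenvalue of $T$.

For $\gamma\in F$, consider the linear form $\tau_\gamma(u)=\tr\bigl(u(\gamma)\rho(\gamma)\bigr)$ on $Z$. The trace is invariant under conjugation by $M$, so $\tau_\gamma\circ T=\tau_{m\gamma m^{-1}}$. In particular,
\[
\tau_a\circ T=\tau_{ab},\qquad\tau_b\circ T=\tau_{bab}.
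\]
Given $u\in Z$, define representations $\rho_t$ of $F$ by $\rho_t(a)=e^{tu(a)}A$ and $\rho_t(b)=e^{tu(b)}B$. By the product rule, the derivative of $\rho_t(\gamma)$ at $t=0$ is $u(\gamma)\rho(\gamma)$, and so the derivative of its trace is $\tau_\gamma(u)$. Differentiating \eqref{eqn:Trace} along $\rho_t$ and inserting the values from Lemma~\ref{lem:Traces}, we find
\[
\tau_{bab}+\tau_a=\zeta^{-1}\tau_{ab}+\zeta\tau_b.
\]
For the form $f=\tau_b-\zeta^{-1}\tau_a$ this means that
\[
f\circ T=\tau_{bab}-\zeta^{-1}\tau_{ab}=\zeta\tau_b-\tau_a=\zeta f.
\]
Moreover, $f\ne0$. Indeed, $B$ is not scalar because $\tr B\ne\pm2$, so we can choose $u(a)=0$ and $u(b)\in\fg$ with $\tr(u(b)B)\ne0$. Thus $\zeta$ is an eigenvalue of the transpose of $T$, and therefore of $T$.
\end{proof}

\subsection{Flexibility of the cover}

\begin{prp}
\label{prp:Extend}
Let $n$ be a positive multiple of $6$, and let $P\subset\Gamma$ be as in Example~\ref{exl:Cover}. Then the cocycle of Lemma~\ref{lem:Eigen} extends to a cocycle on $\Gamma$ that vanishes on $P$ and is not a coboundary.
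\end{prp}
\begin{proof}
Put $u(\gamma m^j)=u(\gamma)$ for $\gamma\in F$ and $j\in n\Z$. For $\gamma,\delta\in F$ and $j,k\in n\Z$ we have $\zeta^j=1$, and \eqref{eqn:Eigen} gives
\[
u(\gamma m^j\,\delta m^k)=u(\gamma\,m^j\delta m^{-j})=u(\gamma)+(\gamma m^j)\cdot u(\delta).
\]
So the extension is a cocycle, and $u(m^n)=0$.

Since $M^4=-I$, the case $j=4$ of \eqref{eqn:Eigen} is
\begin{equation}
\label{eqn:Four}
u(m^4\gamma m^{-4})=\zeta^4u(\gamma)\qquad\text{for all }\gamma\in F,
\end{equation}
where $\zeta^4\ne1$. The longitude commutes with $m$, so \eqref{eqn:Four} forces $u(\ell)=0$. Hence $u$ vanishes on $P$.

Finally, the value of a coboundary at $\gamma$ depends only on $\rho(\gamma)$, and we have $\rho(m^4\gamma m^{-4})=\rho(\gamma)$. If $u$ were a coboundary, then \eqref{eqn:Four} would force $u=0$ on all of $F$, which is not the case.
\end{proof}

Lemma~\ref{lem:Cocycle} and Proposition~\ref{prp:Extend}, applied to Example~\ref{exl:Cover}, prove Theorem~\ref{thm:Main}. The case $n=6$ gives Theorem~\ref{thm:Izm}.

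\begin{rem}
Hodgson and Kerckhoff \cite{HK98} describe infinitesimal deformations by classes in $H^1(\Gamma;\fg)$. In that language Proposition~\ref{prp:Extend} alone is the statement of flexibility: the restriction map $H^1(\Gamma;\fg)\to H^1(P;\fg)$ has a non-zero kernel.
\end{rem}

\end{document}
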